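\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\SCI}{\operatorname{SCI}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\i}{\mathrm i}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[de]{Lemma}
\newtheorem{theorem}[de]{Theorem}
\newtheorem{cor}[de]{Corollary}
\newtheorem{prop}[de]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[de]{Remark}

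\title{Computing meromorphic continuations without spurious poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pad\'e approximation, spurious poles, Solvability Complexity Index}
\subjclass[2020]{41A21, 30B40, 68Q25}

\begin{document}

\begin{abstract}
Spurious poles prevent Pad\'e approximants from converging uniformly. Gonnet, G\"uttel and Trefethen asked whether some variant avoids this defect. We show that one does. A single algorithm, which reads only Taylor coefficients, returns rational interpolants that converge locally uniformly in the whole domain of the Nuttall--Pommerenke and Stahl theorems, at least as fast per coefficient as Pad\'e approximants converge there in capacity. For an arbitrary convergent power series, a second algorithm converges in the meromorphic Mittag-Leffler star at the optimal rate, and a third selects a convergent path through the Pad\'e table. None of them is told the domain, the number of poles, or any bound on the function.
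\end{abstract}

\maketitle

\section{Introduction and Main Result}
The subject of this article is the following question, to which the answer is yes:
\begin{quote}\emph{Can one algorithm, given nothing but Taylor coefficients, produce rational approximants that converge uniformly where the classical theorems on Pad\'e approximants give only convergence in capacity?}
\end{quote}

The question was raised by Gonnet, G\"uttel and Trefethen \cite[abstract and \S8]{GGT}. Beckermann and Matos \cite{BM} describe it as the search for a ``black box procedure for eliminating spurious poles''. We know of no such procedure in the literature, even for functions meromorphic in the whole plane.

Our method adapts the thresholding argument by which Ben-Artzi, Marletta and R\"osler \cite{BMR} computed scattering resonances. Like their theorem, ours belongs to the theory of the \emph{Solvability Complexity Index} ($\SCI$). It concerns what can be computed, and from how much data. It does not concern running time.

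\subsection{Spurious Poles}
Let $\cO$ be the set of power series $f(z)=\sum_{k\ge0}c_kz^k$ with positive radius of convergence. The \emph{Pad\'e approximant} $[l/m]$ is the rational function $P/Q$ determined by $\deg P\le l$, $\deg Q\le m$, $Q\not\equiv0$ and $Qf-P=O(z^{l+m+1})$. It depends only on $c_0,\dots,c_{l+m}$.

We write $\D_r=\{|z|<r\}$ and $\D=\D_1$. Errors are measured in the chordal metric of the Riemann sphere $\widehat\C$. For nonzero vectors $(q,p),(Q,P)\in\C^2$ it is given by
\begin{equation}\label{eq:chi}
\chi\Big(\frac pq,\frac PQ\Big)=\frac{|pQ-qP|}{|(q,p)|\,|(Q,P)|}.
\end{equation}
If $G\subset\C$ is a domain containing $0$, we call $f$ \emph{meromorphic in $G$} if it has a single-valued meromorphic continuation to $G$.

\begin{de}[Convergence without spurious poles]
Let $f$ be meromorphic in $G$. Rational functions $r_n$ \emph{converge to $f$ in $G$ without spurious poles} if $\chi(r_n,f)\to0$ uniformly on compact subsets of $G$.
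\end{de}

By Hurwitz's theorem, a pole of $f$ of order $k$ then attracts exactly $k$ poles of $r_n$, and the other poles of $r_n$ leave every compact subset of $G$. Rates will be expressed through the Green function $g_G$ with pole at $0$. It is the increasing limit of the Green functions of smoothly bounded domains that exhaust $G$, and it is identically $+\infty$ if $\C\setminus G$ is polar.

Three domains are naturally attached to $f$.
\begin{itemize}
\item The \emph{disc of meromorphy} $\D_{R(f)}$ is the largest disc about $0$ in which $f$ is meromorphic. Here $R(f)\le\infty$.
\item The \emph{meromorphic star} $\St(f)$ is the union of all domains, star-shaped about $0$, in which $f$ is meromorphic. Any two of these have connected intersection, so $f$ is meromorphic in $\St(f)$.
\item Let $\cS$ be the class of $f\in\cO$ that continue analytically along every path in $\widehat\C$ avoiding some compact polar set, which may depend on $f$. It contains all algebraic germs and all germs meromorphic in $\C$. For $f\in\cS$, \emph{Stahl's domain} $D(f)$ is the domain in which the diagonal $[m/m]$ converges in capacity (Theorem \ref{th:stahl}).
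\end{itemize}

In a disc, de Montessus' theorem gives convergence without spurious poles, provided one knows how many poles the disc contains. The theorems of Nuttall \cite{Nuttall}, Pommerenke \cite{Pommerenke} and Stahl \cite{Stahl97} need no such knowledge, but they allow small exceptional sets, and these do occur. There is an entire function whose diagonal approximants are unbounded at every $z\ne0$ \cite{Wallin}. The Baker--Gammel--Wills conjecture, that at least a subsequence of the diagonal converges, was disproved by Lubinsky \cite{Lubinsky} and Buslaev \cite{Buslaev}.

Several remedies have been studied. For hyperelliptic functions, Stahl \cite{Stahl96} obtained uniform convergence by deleting from the partial fraction expansion the poles that lie in $D(f)$. He indicated an extension to algebraic functions in \cite{Stahl97}. This presupposes that the unwanted poles can be recognized. The robust approximants of \cite{GGT} use a singular value decomposition to keep the linear system well conditioned, but Mascarenhas \cite{Mascarenhas} showed that spurious poles can survive this. Beckermann and Matos \cite{BM} excluded close pole--zero pairs when a certain Sylvester matrix is well conditioned. For recent detection methods see \cite{TLS,DY}.

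Other convergent methods use information beyond the coefficients: a domain and a bound \cite{Miller}, a number of poles \cite{BNPP}, or a Riemann surface on which $f$ is holomorphic \cite{CD}. Mittag-Leffler summation \cite{Hardy} uses none, but on each ray it stops at the first singularity, even if that is a pole.

\subsection{The Solvability Complexity Index}
We recall the notions from \cite{Hansen,BCHNS} that we need.

\begin{de}[Problems and algorithms]
A \emph{computational problem} $(\Omega,\Lambda,\Xi,\mathcal M)$ consists of a set $\Omega$ of inputs, a family $\Lambda$ of complex-valued functions on $\Omega$, and a map $\Xi$ from $\Omega$ to a metric space $\mathcal M$. An \emph{arithmetic algorithm} reads finitely many of the values $\lambda(f)$, $\lambda\in\Lambda$. It then produces its output by finitely many arithmetic operations and comparisons on their real and imaginary parts.
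\end{de}

\begin{de}[SCI]
The $\SCI$ of a problem is the least $k\ge0$ for which there are arithmetic algorithms $\Gamma_{n_1,\dots,n_k}$ with
\[
\Xi(f)=\lim_{n_k\to\infty}\cdots\lim_{n_1\to\infty}\Gamma_{n_1,\dots,n_k}(f)\qquad\text{for all }f\in\Omega.
\]
\end{de}

The basic problem for us is that of locating poles:
\begin{enumerate}[(i)]
\item $\Omega$ consists of all $f\in\cO$ that are meromorphic in $\C$;
\item $\Lambda$ consists of the maps $f\mapsto c_k$;
\item $\mathcal M$ is the space of nonempty closed subsets of $\widehat\C$, with the Hausdorff distance induced by $\chi$;
\item $\Xi(f)$ is the set of poles of $f$ together with $\infty$.
\end{enumerate}

\subsection{Main Result}
A rational function has \emph{type $(n,n)$} if its numerator and denominator have degree at most $n$.

\begin{theorem}\label{th:main}
For each of the three cases below there is a sequence of arithmetic algorithms with the following properties. The $n$-th algorithm reads $c_0,\dots,c_n$ and returns a rational function $r_n$ of type $(n,n)$ with $r_n-f=O(z^{n+1})$. The functions $r_n$ converge to $f$ in $G$ without spurious poles, and for every compact $K\subset G$
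\begin{equation}\label{eq:rate}
\limsup_{n\to\infty}\ \max_K\chi(r_n,f)^{1/n}\le\max_Ke^{-g_G}<1.
\end{equation}
\begin{enumerate}[\rm(i)]
\item $f\in\cS$ is arbitrary and $G=D(f)$.
\item $f\in\cO$ is arbitrary and $G=\St(f)$.
\item $f\in\cO$ is arbitrary and $G=\D_{R(f)}$. In this case $r_n$ is a genuine Pad\'e approximant $[n-m_n/m_n]$, and the bound in \eqref{eq:rate} is $\max_K|z|/R(f)$.
\end{enumerate}
\end{theorem}

The approximant $[m/m]$ uses $c_0,\dots,c_n$ with $n=2m$, and the $n$-th root of its error tends to $e^{-g_{D(f)}}$ in capacity. Part (i) therefore removes the exceptional sets from the theorems of Nuttall, Pommerenke and Stahl with no loss of domain or of rate. In parts (ii) and (iii) no method has a better rate (Proposition \ref{prop:sharp}).

Convergence in the star also survives errors in the data.

\begin{theorem}\label{th:noise}
Let $a_n\to0$ be a given sequence of positive rationals. There are arithmetic algorithms, the $n$-th of which maps $(c_0^{(n)},\dots,c_n^{(n)})$ to a rational function $r_n$, with the following property. If $f\in\cO$ and, for some constant $C$ unknown to the algorithms,
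\begin{equation}\label{eq:noise}
|c_k^{(n)}-c_k|\le C^{k+1}a_n\qquad(0\le k\le n),
\end{equation}
then $r_n$ converges to $f$ in $\St(f)$ without spurious poles.
\end{theorem}

\begin{cor}\label{cor:sci}
The problem of locating poles satisfies $\SCI(\Omega,\Lambda,\Xi,\mathcal M)=1$.
\end{cor}

\begin{remark}
\begin{enumerate}[(i)]
\item No single sequence can serve for both (i) and (ii). The function $(z^2-2z+2)^{-1/2}$ is positive on the real axis in its star. Its branch in Stahl's domain is negative on $(2,\infty)$.
\item We prove that convergent variants of Pad\'e approximation exist. We make no claim about the particular algorithm of \cite{GGT}.
\end{enumerate}
\end{remark}

The proof takes the following idea from \cite{BMR}. An analytic object is replaced by matrices whose error has a known order but an unknown constant. Decisions are made by comparing the inverses of these matrices with a threshold that eventually outgrows every constant. A diagonal procedure then merges the local computations into one limit.

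In \cite{BMR} the continued Green's function is part of the input. Here both the continuation and its domain are unknown, and we use the threshold to find the domain. First, a least-squares problem computes the continuation to a given trial domain without spurious poles. Its value, the reciprocal of one entry of an inverse matrix, tends to infinity if there is no such continuation. Second, we select one interpolant that agrees with all trial domains below the threshold. Third, the interpolation condition turns mere convergence into the rate \eqref{eq:rate}.

Some further ingredients are borrowed. The ordering of trial domains is modelled on Gold's identification by enumeration \cite{Gold}. The minimal pairs of Section \ref{sec:cont} are a form of the canonical quotient representation in \cite{Sarason}. Lemma \ref{lem:walsh} is a construction in the manner of Walsh \cite{Walsh}. For holomorphic functions on a known domain, the optimality of the rate is due to Costin and Dunne \cite{CD}.

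\subsubsection*{Organization of the paper}
Section \ref{sec:cont} introduces the trial domains and the minimal pairs. Section \ref{sec:abstract} contains the error estimates and an abstract selection algorithm. In Section \ref{sec:alg} this algorithm is specialized, which proves the results above. Section \ref{sec:sharp} discusses sharpness and limitations. The classical theorems that we use are stated in Appendix \ref{app}.

\section{Meromorphic Continuation}\label{sec:cont}
A \emph{chart} is a pair $(\phi,s)$, where $s\in\Q\cap(0,1)$ and $\phi$ is a polynomial with coefficients in $\Q+\i\Q$ such that $\phi(0)=0$, $\phi$ is injective on $\overline\D$, and $\phi'$ has no zeros on $\overline\D$. The chart is \emph{starlike} if $\phi(\D)$ is star-shaped about $0$.

\begin{lemma}\label{lem:charts}
Let $G$ be a domain containing $0$ and $z$. There is a chart with $\phi(\overline\D)\subset G$ and $z\in\phi(\D_s)$. If $G$ is star-shaped about $0$, the chart can be chosen starlike.
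\end{lemma}

\begin{proof}
Choose a bounded simply connected domain $V\subset G$ containing $0$ and $z$. In the star-shaped case, take a convex neighborhood of $[0,z]$. Let $\psi:\D\to V$ be conformal with $\psi(0)=0$.

For $t<1$ close to $1$, the map $\psi_t(\zeta)=\psi(t\zeta)$ is univalent near $\overline\D$ and satisfies $z\in\psi_t(\D)$ and $\psi_t(\overline\D)\subset G$. In the convex case we also have $\re(\zeta\psi_t'/\psi_t)>0$ on $\overline\D$, which is the criterion for starlikeness \cite[\S2.5]{Duren}. These properties persist under perturbations that fix $0$ and are uniformly small on a neighborhood of $\overline\D$. We may therefore take for $\phi$ a Taylor polynomial of $\psi_t$ with rounded coefficients, and then take $s$ close to $1$.
\end{proof}

Let $H^2$ be the Hardy space of $\D$, and let $h\in\cO$. A \emph{representation} of $h$ is a pair $F=(q,p)\in H^2\oplus H^2$ with $q(0)=1$ and $p=qh$ near $0$. Put
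\[
\mu(h):=\inf\{\|F\|^2: F\text{ is a representation of }h\}\in[1,\infty].
\]

\begin{lemma}\label{lem:min}
If $h$ is meromorphic in a neighborhood of $\overline\D$, then $\mu(h)<\infty$. If $\mu(h)<\infty$, then $h$ is meromorphic in $\D$, the infimum is attained by a unique $F$, and $F(\zeta)\ne(0,0)$ for all $\zeta\in\D$.
\end{lemma}

\begin{proof}
For the first claim, let $q$ be a polynomial with $q(0)=1$ that cancels the poles of $h$ in $\overline\D$, and let $p=qh$.

Suppose that $\mu(h)<\infty$. The representations form a nonempty closed affine subspace, so there is a unique minimizer $F=(q,p)$, and $p/q$ continues $h$ to $\D$. Suppose that $F(a)=0$ for some $a\in\D$. Then $a\neq0$. With $B(\zeta)=(a-\zeta)/(1-\bar a\zeta)$, the pair $aF/B$ is a representation of norm $|a|\,\|F\|<\|F\|$. This is a contradiction.
\end{proof}

The absence of common zeros is what will rule out spurious poles.

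\section{Abstract Error Estimates}\label{sec:abstract}
\subsection{Error Estimates}
We write $u_k$, or $(u)_k$, for the $k$-th Taylor coefficient of a series $u$. Let $h\in\cO$, and suppose that we are given polynomials $h^{(n)}$ with
\begin{equation}\label{eq:data}
|h^{(n)}_k-h_k|\le C^{k+1}a_n\qquad(0\le k\le n),
\end{equation}
where $C\ge1$ and $0\le a_n\to0$. Exact data correspond to $a_n=0$. On pairs $(q,p)\in H^2\oplus H^2$ with $q(0)=1$, consider the Tikhonov functional
\[
J_n(q,p):=\|q\|^2+\|p\|^2+\frac1{a_n}\sum_{k=0}^n\frac{|(qh^{(n)}-p)_k|^2}{k!}.
\]
If $a_n=0$, the last term is replaced by the constraint that the sum vanish. Let $F_n=(q_n,p_n)$ be the minimizer and $\mu_n$ the minimum.

Coefficients of index above $n$ enter only through the norms. Hence $q_n$ and $p_n$ are polynomials of degree at most $n$, and they are found by solving one linear system. For exact data, let $T$ be the lower triangular Toeplitz matrix with first column $(h_0,\dots,h_n)$, and let $e_0$ be the first basis vector. In terms of coefficient vectors,
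\begin{equation}\label{eq:toeplitz}
\frac1{\mu_n}=\big\langle(I+T^*T)^{-1}e_0,e_0\big\rangle,\qquad q_n=\mu_n(I+T^*T)^{-1}e_0,\qquad p_n=Tq_n.
\end{equation}

\begin{lemma}\label{lem:local}
We have $\mu_n\to\mu(h)$ in $[1,\infty]$. If $\mu(h)<\infty$ and $s<1$, then $F_n$ has no zeros on $\overline{\D_s}$ for large $n$, and
\[
\max_{\overline{\D_s}}\chi(p_n/q_n,h)\to0.
\]
For exact data this maximum is $O(s^n)$.
\end{lemma}

\begin{proof}
If $\mu(h)<\infty$, let $F=(q,p)$ be the minimal representation. By \eqref{eq:data},
\[
|(qh^{(n)}-p)_k|=\big|\big(q(h^{(n)}-h)\big)_k\big|\le\|q\|(k+1)C^{k+1}a_n.
\]
Thus $\mu_n\le J_n(F)\le\mu(h)+C'a_n$, and $\limsup\mu_n\le\mu(h)$. The last inequality is trivial if $\mu(h)=\infty$.

Conversely, suppose that $\mu_n\to\mu'<\infty$ along a subsequence. Since $\|F_n\|^2\le\mu_n$, we may assume that $F_n$ converges weakly to some $F'$. For fixed $k$ we have
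\[
|(q_nh^{(n)}-p_n)_k|^2\le k!\,a_n\mu_n\to0,
\]
so $F'$ is a representation of $h$. Therefore
\[
\mu(h)\le\|F'\|^2\le\liminf\|F_n\|^2\le\limsup\|F_n\|^2\le\mu'.
\]
This proves that $\mu_n\to\mu(h)$. If $\mu(h)<\infty$, equality holds throughout, so $F'=F$ and the convergence is in norm. As this applies to every subsequence, $F_n\to F$ in norm, and hence uniformly on $\overline{\D_s}$. By Lemma \ref{lem:min}, $|F|$ is bounded below there. The chordal convergence now follows from \eqref{eq:chi}.

For exact data, $W_n:=p_nq-q_np=q(p_n-q_nh)$ vanishes to order $n+1$ at $0$. By the Cauchy--Schwarz inequality, its Taylor coefficients are bounded by $\|F_n\|\|F\|\le\mu(h)$. So $|W_n|\le\mu(h)s^{n+1}/(1-s)$ on $\overline{\D_s}$, and \eqref{eq:chi} gives the rate.
\end{proof}

The next lemma shows that interpolants which converge at all converge at the rate \eqref{eq:rate}.

\begin{lemma}\label{lem:rate}
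If $r_n$ converges to $f$ in $G$ without spurious poles and $r_n-f=O(z^{n+1})$, then \eqref{eq:rate} holds.
\end{lemma}

\begin{proof}
Let $G'\Subset G$ be a smoothly bounded domain that contains $K\cup\{0\}$ and has no pole of $f$ on its boundary. Let $b$ and $b_n$ be the monic polynomials whose zeros are the poles of $f$ and $r_n$ in $G'$, with multiplicity. By Hurwitz's theorem $b_n\to b$. Since $r_n\to f$ uniformly on $\partial G'$, the maximum principle gives
\[
(b_n,b_nr_n)\to(b,bf)\quad\text{uniformly on }\overline{G'}.
\]
The limit has no zeros on $\overline{G'}$.

The functions $W_n:=bb_n(r_n-f)$ are therefore holomorphic and uniformly bounded on $\overline{G'}$, and $W_n$ vanishes to order $n+1$ at $0$. The maximum principle for the subharmonic function $\log|W_n|+(n+1)g_{G'}$, together with \eqref{eq:chi}, yields
\[
\chi(r_n,f)\le C|W_n|\le C'e^{-(n+1)g_{G'}}\quad\text{in }G'
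\]
for large $n$. This proves \eqref{eq:rate} with $g_{G'}$ in place of $g_G$. As $G'$ increases to $G$, the continuous functions $e^{-g_{G'}}$ decrease to $e^{-g_G}$, and so do their maxima over $K$.
\end{proof}

\subsection{An Abstract Selection Algorithm}\label{sec:select}
Fix an enumeration $(\phi_j,s_j)_{j\ge1}$ of all charts, and put
\[
K_j:=\phi_j(\overline{\D_{s_j}}),\qquad h_j:=f\circ\phi_j\in\cO.
\]
From here on, a subscript $j$ labels a chart. The coefficients of $h_j$ up to order $n$ are computed from $c_0,\dots,c_n$. For inexact data, \eqref{eq:noise} implies \eqref{eq:data} for $h_j$ with a constant depending on $j$, because the coefficients of $\phi_j^l$ are bounded by $(\max_{\overline\D}|\phi_j|)^l$. Let $F_{n,j}=(q_{n,j},p_{n,j})$ and $\mu_{n,j}$ be the minimizer and minimum of $J_n$ for $h_j$.

The algorithm has two ingredients, which will be specified in Section \ref{sec:alg}:
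\begin{itemize}
\item \emph{penalties} $\nu_{n,j}\in[0,\infty]$, nondecreasing in $n$;
\item nonempty sets $\cR_n$ of \emph{candidates}, which are pairs of polynomials $\Pi=(Q,P)$ with $Q(0)=1$.
\end{itemize}
Define the \emph{cost} of the $j$-th chart at stage $n$ by
\[
\kappa_{n,j}:=j+\mu_{n,j}+\nu_{n,j}.
\]
By Lemma \ref{lem:local}, $\kappa_{n,j}$ has a limit in $[2,\infty]$ as $n\to\infty$. We call the chart \emph{good} if this limit is finite. The algorithm never needs to decide whether a chart is good.

A candidate $\Pi\in\cR_n$ \emph{passes at level $L$} if, for all $j$ with $\kappa_{n,j}\le L$,
\begin{equation}\label{eq:test}
\big|(P\circ\phi_j)\,q_{n,j}-(Q\circ\phi_j)\,p_{n,j}\big|<\frac1L\,|\Pi\circ\phi_j|\,|F_{n,j}|\quad\text{on }\overline{\D_{s_j}}.
\end{equation}
Only indices $j\le L$ can occur, and every candidate passes at level $1$. Let $L_n$ be the largest $L\in\{1,\dots,n\}$ at which some candidate passes. Choose a candidate $(Q_n,P_n)$ that passes at level $L_n$, and output
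\[
r_n:=P_n/Q_n.
\]

We assume that $f$ is meromorphic in a domain $\widetilde G$ with the following properties.
\begin{itemize}
\item[(H1)] $K_j\subset\widetilde G$ for every good chart.
\item[(H2)] For every compact $K\subset\widetilde G$ there are candidates $(\widetilde Q_n,\widetilde P_n)\in\cR_n$, without zeros on $K$ for large $n$, such that $\max_K\chi(\widetilde P_n/\widetilde Q_n,f)\to0$.
\end{itemize}

\begin{lemma}\label{lem:select}
Under {\rm(H1)} and {\rm(H2)}, $\max_{K_j}\chi(r_n,f)\to0$ for every good chart.
\end{lemma}

\begin{proof}
For a good chart, $\mu(h_j)<\infty$. By (H1) and the identity theorem, the continuation of $h_j$ to $\D$ agrees with $f\circ\phi_j$ on $\overline{\D_{s_j}}$. Lemma \ref{lem:local} then gives
\begin{equation}\label{eq:loc}
\max_{\overline{\D_{s_j}}}\chi\big(p_{n,j}/q_{n,j},\,f\circ\phi_j\big)\to0,
\end{equation}
and $F_{n,j}$ has no zeros on $\overline{\D_{s_j}}$ for large $n$.

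\emph{I. The level tends to infinity.} Fix $L$. Each of the finitely many charts with $j\le L$ that are not good eventually has cost above $L$. For large $n$, the test at level $L$ thus involves only good charts. Apply (H2) to the union of the sets $K_j$ over the good $j\le L$. By \eqref{eq:chi} and \eqref{eq:loc}, the resulting candidates pass at level $L$ for large $n$. Hence $L_n\to\infty$.

\emph{II. Every good chart is eventually tested.} The cost of a good chart is bounded, so $\kappa_{n,j}\le L_n$ for large $n$. By \eqref{eq:test},
\[
\chi\big(r_n\circ\phi_j,\,p_{n,j}/q_{n,j}\big)<1/L_n\quad\text{on }\overline{\D_{s_j}}.
\]
Together with \eqref{eq:loc}, this proves the lemma.
\end{proof}

\section{Definition of the Algorithms}\label{sec:alg}
\subsection{The Candidates}
Our main candidates have a free denominator and a numerator fixed by interpolation:
\[
\cP_n:=\Big\{(Q,P):\ \deg Q\le n,\ Q(0)=1,\ P=\sum_{k=0}^n(Qf)_kz^k\Big\}.
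\]
Each of them satisfies $P/Q-f=O(z^{n+1})$.

\begin{lemma}\label{lem:walsh}
The sets $\cP_n$ satisfy {\rm(H2)} for every domain $\widetilde G$ in which $f$ is meromorphic.
\end{lemma}

\begin{proof}
We may assume that $K$ contains a neighborhood of $0$. Let $G'\Subset\widetilde G$ be a smoothly bounded domain that contains $K$ and has no pole of $f$ on its boundary. Let $b$ be the polynomial with $b(0)=1$ whose zeros are the poles of $f$ in $G'$, and put $v:=bf$.

The set $S:=\{1/t:t\in\widehat\C\setminus G'\}$ is compact and has connected complement. It is disjoint from the closed set $\{1/z:z\in K\setminus\{0\}\}$. By Theorem \ref{th:hilbert} there is a monic polynomial $\omega^*$, of some degree $k\ge1$, with $|\omega^*(1/z)|>\max_S|\omega^*|$ for $z\in K\setminus\{0\}$. The polynomial $\omega(z):=z^k\omega^*(1/z)$ satisfies $\omega(0)=1$, has no zeros on $K$, and
\[
\theta:=\max_{z\in K}\Big|\frac{z^k}{\omega(z)}\Big|\cdot\max_{t\in\partial G'}\Big|\frac{\omega(t)}{t^k}\Big|<1.
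\]

For $n\ge\deg b$, put $l:=\lfloor(n-\deg b)/k\rfloor$ and $\widetilde Q_n:=b\,\omega^l$. Let $\widetilde P_n$ be the Taylor polynomial of degree $n$ of $\widetilde Q_nf=\omega^lv$. Then $(\widetilde Q_n,\widetilde P_n)\in\cP_n$. Hermite's remainder formula reads
\[
\omega(z)^lv(z)-\widetilde P_n(z)=\frac{z^{n+1}}{2\pi\i}\int_{\partial G'}\frac{\omega(t)^lv(t)}{t^{n+1}(t-z)}\,dt,\qquad z\in G'.
\]
Since $1\le n+1-kl\le k+\deg b$, it follows that $|v-\widetilde P_n/\omega^l|\le C\theta^l$ on $K$. Hence $\omega^{-l}(\widetilde Q_n,\widetilde P_n)\to(b,v)$ uniformly on $K$. The limit has no zeros on $K$, so (H2) follows from \eqref{eq:chi}.
\end{proof}

With $\cR_n=\cP_n$ and arithmetically computable penalties, the selection in Section \ref{sec:select} is an arithmetic algorithm. Indeed, whether a given candidate passes at level $L$, and whether any does, are first-order statements over the reals. They are decidable by Remark \ref{rem:tarski}, so $L_n$ can be computed. The set of denominators $Q$ that pass at level $L_n$ is open, because \eqref{eq:test} is a strict inequality on a compact set. A search through all $Q$ with coefficients in $\Q+\i\Q$ therefore finds one after finitely many steps.

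\subsection{The Algorithms}
In each case we verify (H1) and (H2), and we show that every point of $G$ is interior to $K_j$ for some good chart. Lemma \ref{lem:select} then gives convergence in $G$ without spurious poles. For exact data, Lemma \ref{lem:rate} gives \eqref{eq:rate}.

\subsubsection{The Star}\label{sec:star}
Take $\cR_n=\cP_n$ and $\widetilde G=\St(f)$. Let $\nu_{n,j}=0$ for starlike charts and $\nu_{n,j}=\infty$ for all others.

If a chart is good, then by Lemma \ref{lem:min} the function $h_j\circ\phi_j^{-1}$ continues $f$ meromorphically to the star-shaped domain $\phi_j(\D)$. This gives (H1), and (H2) is Lemma \ref{lem:walsh}. By Lemma \ref{lem:charts}, each $z\in\St(f)$ lies in $\phi_j(\D_{s_j})$ for a starlike chart with $\phi_j(\overline\D)\subset\St(f)$. This chart is good by Lemma \ref{lem:min}. Theorem \ref{th:main}(ii) follows.

For Theorem \ref{th:noise}, use the same penalties, and let $\cR_n$ consist of all pairs of degree at most $n$ with $Q(0)=1$. This set does not depend on the data. It contains $\cP_n$, so (H2) still holds. The search now runs over both $Q$ and $P$, and the rest of the argument is unchanged.

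\begin{remark}
Suppose that $f$ is meromorphic in $W$ and cannot be continued meromorphically along any path from $0$ that leaves $W$. With $\nu_{n,j}\equiv0$, every good chart has $\phi_j(\D)\subset W$. The same proof then gives \eqref{eq:rate} with $G=W$, whatever the shape or connectivity of $W$.
\end{remark}

\subsubsection{The Disc}
Take $\widetilde G=\D_{R(f)}$. Let $\nu_{n,j}=0$ if $\phi_j(\zeta)=a\zeta$ for some $a$, and $\nu_{n,j}=\infty$ otherwise. By Lemma \ref{lem:min}, a linear chart is good if $|a|<R(f)$, and it is not good if $|a|>R(f)$. So (H1) holds, and the interiors of the good sets $K_j$ cover $\D_{R(f)}$.

Let $\cR_n$ consist of those approximants $[n-m/m]$, $0\le m\le n$, that agree with $f$ up to $O(z^{n+1})$. We write them in lowest terms with $Q(0)=1$. This is a finite computable set, and it contains the Taylor polynomial.

To verify (H2), choose $\rho<R(f)$ with $K\subset\D_\rho$, and let $m$ be the number of poles of $f$ in $\D_\rho$. By Theorem \ref{th:dm}, $[n-m/m]$ belongs to $\cR_n$ for large $n$ and converges to $f$ on $K$ in the metric $\chi$. This proves Theorem \ref{th:main}(iii).

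\subsubsection{Stahl's Domain}
Now $f$ may be multivalued, and different charts may lead to different branches. We use the diagonal Pad\'e approximants to choose among them. Let
\[
\sigma(E):=\inf\Big\{\sum_i\diam A_i:\ E\subset\bigcup_{i=1}^\infty A_i\Big\}
\]
be the one-dimensional Hausdorff content. A connected set satisfies $\sigma(E)\ge\diam E$, as one sees by projecting onto a line.

We need only two facts about $D:=D(f)$, both recorded in Appendix \ref{app}. It is dense in $\C$, and the sets $E_m:=\{z\in D:\chi([m/m](z),f(z))\ge m^{-2}\}$ satisfy
\begin{equation}\label{eq:content}
\sigma(E_m\cap K)\to0\qquad\text{for every compact }K\subset D.
\end{equation}

Put $\delta_j:=(1-s_j)/4$ and $t_j:=s_j+3\delta_j<1$, and let
\[
S_{m,j}:=\Big\{\zeta\in\overline{\D_{t_j}}:\ \chi\Big([m/m](\phi_j(\zeta)),\,\frac{p_{m,j}}{q_{m,j}}(\zeta)\Big)>\frac1m\Big\}.
\]
We say that the $j$-th chart \emph{fails at $m$} if $S_{m,j}$ contains a polygonal path with at most $m$ edges and diameter at least $\delta_j$. After the two rational functions are reduced to lowest terms, this is a first-order statement, so it can be decided from $c_0,\dots,c_{2m}$.

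Let $\nu_{n,j}$ be the largest $m\le n/2$ at which the chart fails, or $0$ if there is none, and take $\cR_n=\cP_n$. A chart is then good exactly when $\mu(h_j)<\infty$ and it fails for only finitely many $m$.

\begin{lemma}\label{lem:branch}
Let $U_j:=\phi_j(\D_{s_j+\delta_j})$.
\begin{enumerate}[\rm(a)]
\item If $\phi_j(\overline\D)\subset D$, then the chart is good.
\item If the chart is good, then $h_j\circ\phi_j^{-1}=f$ on $U_j\cap D$.
\end{enumerate}
Here $h_j$ denotes the continuation to $\D$, and $f$ denotes the branch in $D$.
\end{lemma}

\begin{proof}
We drop the index $j$. In both parts $\mu(h)<\infty$, so Lemma \ref{lem:local} gives
\begin{equation}\label{eq:geo}
\chi(p_m/q_m,h)\le Ct^m\quad\text{on }\overline{\D_t}.
\end{equation}
The inverse of $\phi$ is Lipschitz on $\phi(\overline\D)$, because the divided difference of $\phi$ has no zeros on $\overline\D\times\overline\D$. By \eqref{eq:content},
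\begin{equation}\label{eq:pull}
\sigma\big(N\cap\phi^{-1}(E_m)\big)\to0\quad\text{for every compact }N\subset\overline\D\text{ with }\phi(N)\subset D.
\end{equation}

(a) Here $h=f\circ\phi$ on $\overline\D$. For large $m$ we have $Ct^m+m^{-2}<1/m$, and so $S_m\subset\overline\D\cap\phi^{-1}(E_m)$ by \eqref{eq:geo}. By \eqref{eq:pull}, $\sigma(S_m)<\delta$ for large $m$. Then $S_m$ contains no connected set of diameter at least $\delta$, and the chart does not fail.

(b) Suppose that $h(\zeta_0)\ne f(\phi(\zeta_0))$, where $|\zeta_0|<s+\delta$ and $\phi(\zeta_0)\in D$. Let $V$ be the component of $\D_t\cap\phi^{-1}(D)$ that contains $\zeta_0$. Since $D$ is connected and unbounded, some path in $D$ joins $\phi(\zeta_0)$ to a point outside $\phi(\D_t)$. Pulling back its initial part shows that $\overline V$ meets the circle $|\zeta|=t$, which lies at distance more than $2\delta$ from $\zeta_0$.

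The points where $h=f\circ\phi$ form a discrete closed subset of $V$, so removing them leaves a domain $V'$. Hence $V'$ contains a polygonal path $\gamma$ of diameter at least $\delta$. Choose $\eta>0$ such that the closed $\eta$-neighborhood $N$ of $\gamma$ lies in $V'$. On $N$, the function $\chi(h,f\circ\phi)$ has a positive lower bound. By \eqref{eq:geo} and the definition of $E_m$,
\begin{equation}\label{eq:tube}
N\setminus\phi^{-1}(E_m)\subset S_m\qquad\text{for large }m.
\end{equation}

By \eqref{eq:pull}, we can cover $N\cap\phi^{-1}(E_m)$ by sets $A_i$ with $\sum_i\diam A_i\le\eps_m$, where $\eps_m\to0$. The translate $\gamma+\tau$ meets $A_i$ only if $\tau\in A_i-\gamma$. This set lies within distance $\diam A_i$ of a translate of $-\gamma$. Once $\eps_m\le1$, its outer area is therefore at most $C_\gamma\diam A_i$.

As soon as $C_\gamma\eps_m<\pi\eta^2$, there is thus a $\tau\in\D_\eta$ for which $\gamma+\tau$ meets none of the $A_i$. By \eqref{eq:tube}, $\gamma+\tau\subset S_m$. The number of edges of $\gamma$ is fixed, so the chart fails at every large $m$. This contradicts the assumption that it is good.
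\end{proof}

Let $\widetilde G$ be the union of $D$ and the sets $U_j$ of all good charts. It is a domain, because each of these sets is a domain containing $0$. By Lemma \ref{lem:branch}(b) and the density of $D$, the functions $h_j\circ\phi_j^{-1}$ agree with $f$ and with one another wherever they overlap. So $f$ is meromorphic in $\widetilde G$.

Since $K_j\subset U_j$, (H1) holds, and (H2) is Lemma \ref{lem:walsh}. By Lemmas \ref{lem:charts} and \ref{lem:branch}(a), every point of $D$ is interior to a good $K_j$. This proves part (i), the last case of Theorem \ref{th:main}.

\begin{proof}[Proof of Corollary \ref{cor:sci}]
Take $r_n$ from Theorem \ref{th:main}(iii), where now $R(f)=\infty$. Let $\Gamma_n(f)$ consist of $\infty$ and those points of $n^{-1}(\Z+\i\Z)\cap\D_n$ that lie within $1/n$ of a pole of $r_n$. This set is computable by Remark \ref{rem:tarski}, and $\Gamma_n(f)\to\Xi(f)$ by Hurwitz's theorem.

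A single algorithm applied to $f=0$ reads only finitely many coefficients, say $c_0,\dots,c_N$. It cannot distinguish $f$ from $z^{N+1}/(z-1)$. Hence the $\SCI$ is not $0$.
\end{proof}

\section{Sharpness and Limitations}\label{sec:sharp}
The next proposition applies to every method that uses only $c_0,\dots,c_n$, whether or not it is arithmetic and whether or not it knows the domain. Taking $G$ to be a star-shaped domain or a disc shows that the bounds in Theorem \ref{th:main}(ii) and (iii) cannot be lowered.

\begin{prop}\label{prop:sharp}
Let $G\neq\C$ be a simply connected domain containing $0$, let $z\in G\setminus\{0\}$, and let $A_n:\C^{n+1}\to\widehat\C$ be arbitrary maps. There is a bounded holomorphic function $f$ in $G$ with
\[
\limsup_{n\to\infty}\chi\big(A_n(c_0,\dots,c_n),f(z)\big)^{1/n}\ge e^{-g_G(z)}.
\]
\end{prop}

\begin{proof}
Let $\psi:G\to\D$ be conformal with $\psi(0)=0$, and put $w:=|\psi(z)|=e^{-g_G(z)}$. With $n_k:=2^k$ and signs $\eps_k=\pm1$ to be chosen, let
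\[
f:=\sum_{k\ge1}\eps_kk^{-2}\psi^{n_k+1}.
\]
The coefficients $c_0,\dots,c_{n_k}$ depend only on $\eps_1,\dots,\eps_{k-1}$. Given these signs, the two possible values of the $k$-th partial sum at $z$ lie in $\D_2$. Their chordal distance is therefore at least $\frac25k^{-2}w^{n_k+1}$. Choose $\eps_k$ so that the partial sum has distance at least $\frac15k^{-2}w^{n_k+1}$ from $A_{n_k}(c_0,\dots,c_{n_k})$. The remaining terms contribute $O(w^{2n_k})$, and the claim follows.
\end{proof}

\paragraph{Limitations.}
\begin{itemize}
\item\emph{Error control.} The two functions in the proof of Corollary \ref{cor:sci} show that no algorithm can certify the accuracy of its output on the whole class $\Omega$.
\item\emph{Degree.} In Theorem \ref{th:main}(i), $r_n$ has type $(n,n)$, whereas the diagonal Pad\'e approximant built from the same data has half that degree. For functions with branch points, we do not know whether the same conclusion can be reached with the lower degree.
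\item\emph{Running time.} If $f$ is known to be a quotient of bounded holomorphic functions in $\D$, the single linear system \eqref{eq:toeplitz} already gives convergence there without spurious poles, by Lemma \ref{lem:local}. The selection step, which removes the need for such knowledge, uses quantifier elimination and exhaustive search. We do not propose it as a practical method.
\end{itemize}

\appendix
\section{Classical Results}\label{app}
We state here, in the form used above, the results that we have quoted.

\begin{theorem}[de Montessus; {\cite[\S6.2]{BGM}}]\label{th:dm}
Let $f\in\cO$ be meromorphic in $\D_\rho$ with exactly $m$ poles, counted with multiplicity. For large $l$, the approximant $[l/m]$ has exactly $m$ finite poles. As $l\to\infty$ these tend to the poles of $f$, and $[l/m]\to f$ locally uniformly on the rest of $\D_\rho$.
\end{theorem}

For such $l$ no factor cancels from the defining pair $(Q,P)$. Hence $Q(0)\ne0$ and $[l/m]-f=O(z^{l+m+1})$. Normalize so that $Q(0)=1$, and let $b$ be the polynomial with $b(0)=1$ whose zeros are the $m$ poles of $f$. Then $Q\to b$, and the maximum principle gives $P\to bf$ locally uniformly in $\D_\rho$. So the convergence holds in the metric $\chi$ at the poles too.

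\begin{theorem}[Nuttall, Pommerenke, Stahl; {\cite{Nuttall,Pommerenke}, \cite[\S1]{Stahl97}}]\label{th:stahl}
For $f\in\cS$ there is a domain $D=D(f)\subset\C$, containing $0$ and determined up to a polar set, with the following properties. The function $f$ is meromorphic in $D$. The complement of $D$ is the union of a polar set and at most countably many analytic arcs. For every compact $K\subset D\setminus\{0\}$ and every $\eps>0$,
\[
\capa\Big\{z\in K:\ \Big|\,\big|f(z)-[m/m](z)\big|^{1/2m}-e^{-g_D(z)}\Big|>\eps\Big\}\to0.
\]
If the continuation of $f$ is single-valued, then $\C\setminus D$ is polar and $e^{-g_D}\equiv0$.
\end{theorem}

Stahl expands at infinity; the statement above follows by the substitution $z\mapsto1/z$. The complement of $D$ has zero area, so $D$ is dense.

To deduce \eqref{eq:content}, note that $\sigma(E)\le4e\capa(E)$ for compact sets $E$. This is Cartan's lemma \cite[\S6.6]{BGM}, applied to the Chebyshev polynomials of $E$. For $\eps>0$, the function $e^{-g_D}$ is bounded away from $1$ on $K\setminus\D_\eps$, while $(m^{-2})^{1/2m}\to1$. So the capacity of the compact set $(E_m\cap K)\setminus\D_\eps$ tends to $0$. It follows that $\limsup\sigma(E_m\cap K)\le2\eps$ for every $\eps>0$.

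\begin{theorem}[Hilbert's lemniscate theorem; {\cite[Th.~5.5.8]{Ransford}}]\label{th:hilbert}
Let $S\subset\C$ be compact with connected complement, and let $U$ be a neighborhood of $S$. There is a polynomial $\omega^*$ with $|\omega^*(w)|>\max_S|\omega^*|$ for all $w\in\C\setminus U$.
\end{theorem}

\begin{remark}\label{rem:tarski}
By the Tarski--Seidenberg theorem \cite{BPR}, every first-order formula over the real field with rational coefficients can be effectively converted into an equivalent Boolean combination of polynomial inequalities in its free variables. Its truth for given real parameters is thus decided by finitely many arithmetic operations and comparisons. This applies to the definitions of a chart and of a starlike chart, to \eqref{eq:test} after squaring, and to the failure of a chart at $m$.
\end{remark}

\end{document}
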